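\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\hPic}{\widehat{\rm Pic}}

\title{Canonical Lifts of Cycle Classes by Rounding Vertical Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract.}
We give a short proof that the $\ell$-adic cycle class of a section of a $p$-adic curve of positive genus lifts canonically to every regular proper flat model, for all $\ell\neq p$.
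The lift is obtained by solving a linear system for the intersection matrix of a special fibre and rounding the solution.
\end{quotation}

\section{Introduction}

\noindent{\bf Background.}
Let $k$ be a finite extension of $\QQ_p$ with ring of integers $\fo$, and let $X/k$ be a smooth projective geometrically connected curve of genus $g\geq 1$.
A section $s$ of the sequence
\begin{equation*}\tag*{$\pi_1(X/k)$}
 1\longrightarrow \pi_1(X\otimes_k k^{\rm s})\longrightarrow \pi_1(X)\longrightarrow G_k\longrightarrow 1
\end{equation*}
has a cycle class $\cl_s\in{\rm H}^2(X,\ZZ_\ell(1))$ of degree one.
For the section $s_x$ of a rational point $x$, this is the class of $x$.
For $\ell\neq p$, the class $\cl_s$ is algebraic by work of Stix \cite{Stix10} and of Esnault and Wittenberg \cite{EW09}.

\bigskip
\noindent{\bf The lifting problem.}
An algebraic class extends to any regular model of $X$, but only up to vertical divisors.
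Esnault and Wittenberg asked whether one extension of $\cl_s$ can be singled out (see \cite[Rem.~3.7 (iii)]{EW09}).
We give a new proof of the following answer, stated by J.~Schmidt as \cite[Main Thm.~1.1]{Sch16} (see Thm.~\ref{thm: lift}, below):

\begin{mainthm}\label{main}
Fix a prime $\ell\neq p$.
With every regular proper flat model $\fX/\fo$ of $X$ and every section $s$ of $\pi_1(X/k)$ there is canonically associated a class $\cl_s^{\fX}\in{\rm H}^2(\fX,\ZZ_\ell(1))$ which restricts to $\cl_s$ and is natural in $(\fX/\fo,s)$.
\end{mainthm}

As in \cite{Sch16}, canonical means that the class is given by a fixed rule whose outcome depends on no auxiliary choice.
Morphisms of pairs are not spelled out there.
We prove naturality for all isomorphisms, all morphisms between models of a curve and all finite unramified base extensions.
Rem.~\ref{rem: pullback} and Rem.~\ref{rem: pushforward} explain why we read the statement this way.

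Schmidt's approach, begun in \cite[Prop.~C]{Sch15} under a rationality assumption, is to specialize $s$ to a homotopy fixed point of the pro-$\ell$ \'etale homotopy type of the special fibre.
We use no result of these two papers and do not claim to obtain the same class (cf.~Rem.~\ref{rem: comparison}).
For $g\geq2$, a canonical lift also follows from the $p$-adic section conjecture, a proof of which was recently announced in \cite{OpenAI26}.
That proof rests on theorems of Pop--Stix, Mochizuki--Tsujimura and Koenigsmann, and it does not cover genus one.
Our only inputs are the basic properties of $\cl_s$, its $\ell$-adic algebraicity (an input of \cite{Sch16} as well) and textbook facts on arithmetic surfaces.

\bigskip
\noindent{\bf The construction.}
Start with any extension $D$ of a divisor class of degree one.
Add a vertical $\QQ_\ell$-divisor $V$ so that all geometric components of the special fibre $F$ receive the same degree.
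This determines $V$ up to $\QQ_\ell F$, and we remove the ambiguity by asking that $V$ does not change the formal arithmetic genus of $D$.
If $\ell\nmid g$, the rounded class $D+\lfloor V\rfloor$ turns out to be independent of $D$ (cf.~Lem.~\ref{lem: rounding}).
Finally, $s$ lifts to a canonical \'etale covering whose genus is prime to $\ell$ (cf.~\ref{para: cover}), so we can round there and push the result down.

Correcting a divisor by a vertical $\QQ$-divisor is classical in the theory of heights (see \cite{Hriljac85}, and \cite{Zhang93} for classes of non-zero degree).
The idea of adjusting the genus by a covering to which $s$ lifts is taken from the proof of \cite[Thm.~15]{Stix10}.

\bigskip
\noindent{\bf Notation.}
The residue field of $\fo$ is $\FF$, and $\ell\neq p$ is fixed.
Curves over $k$ are smooth, projective, geometrically connected and of positive genus.
Models are regular, proper and flat.
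Picard groups are written additively.
For $t\in\QQ_\ell$, let $\lfloor t\rfloor\in\ZZ_\ell$ be the integral part of its $\ell$-adic expansion, i.e., $t-\lfloor t\rfloor\in\ZZ[1/\ell]\cap[0,1)$.
Then
\begin{equation}\label{eq: floor}
 \lfloor t+w\rfloor=\lfloor t\rfloor+w\qquad\text{for all }w\in\ZZ_\ell.
\end{equation}
We apply $\lfloor-\rfloor$ to $\QQ_\ell$-divisors coefficient by coefficient.

\section{Preliminaries}

The facts collected in this section are known.

\subsection*{Divisors on models.}
Let $\fX$ be a model of a curve $X$ of genus $g$.
Write its special fibre as $F=\sum_C m_CC$, where $C$ runs through the irreducible components.
Let $M$ be the free $\ZZ_\ell$-module on these components, and let $K$ be the class of the relative dualizing sheaf.

\begin{sect}\label{para: pic}
For $Z=X$ or $Z=\fX$, set $\hPic(Z)=\varprojlim_n\Pic(Z)/\ell^n$.
By Kummer theory, this is a submodule of ${\rm H}^2(Z,\ZZ_\ell(1))=\varprojlim_n{\rm H}^2(Z,\mu_{\ell^n})$.
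(The limit agrees with continuous cohomology, as the groups ${\rm H}^1(Z,\mu_{\ell^n})$ are finite.)
Since $\fX$ is regular, $\bigoplus_C\ZZ C\to\Pic(\fX)\to\Pic(X)\to0$ is exact.
Reduce modulo $\ell^n$ and pass to the limit.
The groups $M/\ell^n$ being finite, we get an exact sequence
\begin{equation}\label{eq: pic}
 M\longrightarrow\hPic(\fX)\longrightarrow\hPic(X)\longrightarrow0.
\end{equation}
The divisor $F$ is principal, so $\ZZ_\ell F$ maps to zero in $\hPic(\fX)$.
\end{sect}

\begin{sect}\label{para: intersection}
The intersection numbers $D\cdot C=\deg_{\FF}(D|_C)$ extend to a bilinear map $\hPic(\fX)\times M\to\ZZ_\ell$.
We need three of its properties (see \cite[Sect.~9.1]{Liu02}, in particular Thm.~9.1.23 and Thm.~9.1.37):
\begin{itemize}
 \item[(a)] $D\cdot F=\deg(D|_X)$. In particular, $K\cdot F=2g-2$.
 \item[(b)] The induced form on $M\otimes\QQ_\ell$ is symmetric, and its kernel is $\QQ_\ell F$.
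 \item[(c)] $W\cdot W+K\cdot W\in2\ZZ_\ell$ for all $W\in M$.
\end{itemize}
For $W=C$, property (c) is the adjunction formula $C\cdot C+K\cdot C=-2\chi(\mathcal{O}_C)$.
The general case follows, because the expression is $\ZZ_\ell$-linear in $W$ modulo $2\ZZ_\ell$.
\end{sect}

\begin{sect}\label{para: minimal}
As $g\geq1$, there is a minimal model $\fM$ of $X$: for every model $\fX$, the identity of $X$ extends uniquely to a morphism $\fX\to\fM$.
Its formation commutes with finite unramified extensions of $k$ (see \cite[Thm.~9.3.21 and Prop.~9.3.28]{Liu02}).

Let $h\colon X'\to X$ be a finite \'etale morphism of curves, with minimal models $\fM'$ and $\fM$.
Let $\mathfrak{Z}\subset\fM'\times_{\fo}\fM$ be the schematic closure of the graph of $h$.
It is integral of dimension two and proper over $\fM$.
Hence it is finite and flat over the complement $U\subset\fM$ of finitely many closed points.
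Pullback and norm give a map
\[
 h_\sharp\colon\Pic(\fM')\longrightarrow\Pic(\mathfrak{Z}\times_{\fM}U)\longrightarrow\Pic(U)=\Pic(\fM),
\]
and we use the same name for the induced map on $\hPic$.
It restricts to $h_*$ on the generic fibres and does not depend on $U$.
It commutes with unramified base extension, since schematic closures and norms commute with flat base change.
\end{sect}

\subsection*{The cycle class of a section.}
A neighbourhood $h\colon(X',s')\to(X,s)$ of a section $s$ is the finite \'etale covering given by an open subgroup of $\pi_1(X)$ containing $s(G_k)$, together with the induced section.

\begin{sect}\label{para: cl}
By \cite[Thm.~2.6]{EW09}, the reduction of $\cl_s$ modulo $\ell^n$ is the unique class whose pullback to $X\times_kX'$ is the class of the graph of $h$, for every sufficiently fine neighbourhood $h$.
By the same theorem, $\cl_s$ has degree one and $h_*\cl_{s'}=\cl_s$ for every neighbourhood.
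For $k_1/k$ finite, the base extensions of the neighbourhoods of $s$ are cofinal among those of $s|_{G_{k_1}}$.
So the formation of $\cl_s$ commutes with finite base extension.
\end{sect}

The next lemma is \cite[Cor.~3.4]{EW09}, where it is stated for $g\geq2$.
To include $g=1$, we derive it from Stix's theorem, a possibility noted in \cite[Sect.~3]{EW09}.

\begin{lem}\label{lem: algebraic}
The class $\cl_s$ lies in $\hPic(X)$.
\end{lem}

\begin{proof}
Fix $n$ and a sufficiently fine neighbourhood $h\colon X'\to X$.
By \cite[Thm.~15]{Stix10}, if a curve of positive genus over $k$ admits a section, then the greatest common divisor of the degrees of its closed points is a power of $p$.
So $X'$ has a closed point $z$ of degree $d$ prime to $\ell$.
Restrict the identity defining $\cl_s$ to $X\times_kz$ and take the trace to $X$.
This gives $d\cdot\cl_s=[h_*z]$ in ${\rm H}^2(X,\mu_{\ell^n})$, so $\cl_s$ modulo $\ell^n$ lies in $\Pic(X)/\ell^n$.
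\end{proof}

\section{The extension of a divisor class of degree one}

In this section, $\fX$ is a model of a curve $X$ whose genus $g$ is {\bf prime to $\ell$}, and $a\in\hPic(X)$ has degree one.
Let $r_C$ be the number of geometric irreducible components of $C$, and set $N=\sum_Cm_Cr_C$.

\begin{sect}\label{para: V}
By \eqref{eq: pic}, $a$ has a lift $D\in\hPic(\fX)$.
For $V\in M\otimes\QQ_\ell$, set
\[
 q_D(V)=D\cdot V+\tfrac12\,(V\cdot V+K\cdot V).
\]
Formally, this is the difference of the arithmetic genera of $D+V$ and $D$.
By \ref{para: intersection}, we have $D\cdot F=1$, $K\cdot F=2g-2$ and $V\cdot F=F\cdot F=0$.
Hence
\begin{equation}\label{eq: slope}
 q_D(V+tF)=q_D(V)+gt\qquad\text{for all }t\in\QQ_\ell.
\end{equation}
Consider the equations
\begin{equation}\label{eq: balance}
 D\cdot C+V\cdot C=r_C/N\qquad\text{for all }C.
\end{equation}
The linear form $C\mapsto r_C/N-D\cdot C$ vanishes on $F$.
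By \ref{para: intersection}~(b), the solutions $V$ of \eqref{eq: balance} therefore form a coset of $\QQ_\ell F$.
By \eqref{eq: slope}, exactly one of them satisfies $q_D(V)=0$.
Call it $V_D$.
\end{sect}

The following lemma is the main step of the proof.

\begin{lem}\label{lem: rounding}
The lift $\rho_{\fX}(a):=D+\lfloor V_D\rfloor\in\hPic(\fX)$ of $a$ does not depend on $D$.
\end{lem}

\begin{proof}
By \eqref{eq: pic}, any other lift is of the form $D+W$ with $W\in M$.
The divisor $V_D-W$ solves \eqref{eq: balance} for $D+W$.
Expanding the definition of $q$ gives
\[
 q_{D+W}(V_D-W)=q_D(V_D)-q_D(W)=-q_D(W).
\]
So by \eqref{eq: slope},
\[
 V_{D+W}=V_D-W+tF\qquad\text{with }t=q_D(W)/g.
\]
Now $q_D(W)\in\ZZ_\ell$ by \ref{para: intersection}~(c), and $g$ is a unit in $\ZZ_\ell$.
Thus $t\in\ZZ_\ell$, and \eqref{eq: floor} gives
\[
 (D+W)+\lfloor V_{D+W}\rfloor=D+\lfloor V_D\rfloor+tF.
\]
The last summand is zero in $\hPic(\fX)$.
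\end{proof}

\begin{lem}\label{lem: base change}
Let $k_1/k$ be finite and unramified, with ring of integers $\fo_1$.
Let $u\colon\fX_1\to\fX$ be the composition of an $\fo_1$-isomorphism $\fX_1\cong\fX\otimes_{\fo}\fo_1$ with the projection.
Then $\rho_{\fX_1}(u^*a)=u^*\rho_{\fX}(a)$.
\end{lem}

\begin{proof}
Pullback along $u$ preserves $K$ and all intersection numbers, each taken over the respective residue field.
So $q_{u^*D}(u^*V_D)=0$.
As $\FF$ is perfect, $u^*C=C_1+\dots+C_e$ is a sum of distinct Galois-conjugate components, with $m_{C_i}=m_C$ and $r_{C_i}=r_C/e$.
In particular, $N$ is unchanged.
By Galois symmetry,
\[
 u^*D\cdot C_i+u^*V_D\cdot C_i=\frac1e\cdot\frac{r_C}{N}=\frac{r_{C_i}}{N}.
\]
Hence $V_{u^*D}=u^*V_D$.
The coefficient of $C_i$ in $u^*V_D$ is that of $C$ in $V_D$, so $\lfloor u^*V_D\rfloor=u^*\lfloor V_D\rfloor$.
\end{proof}

\section{A canonical lift of the cycle class}

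Now let $X$ be a curve of arbitrary genus $g\geq1$, with a model $\fX$ and a section $s$.

\subsection*{A neighbourhood of genus prime to $\ell$.}

\begin{sect}\label{para: cover}
Let $\Phi$ be the kernel of $\pi_1(X\otimes_kk^{\rm s})\to\pi_1(X\otimes_kk^{\rm s})^{\rm ab}/\ell\cong(\ZZ/\ell)^{2g}$.
It is normal in $\pi_1(X)$.
The open subgroup $\Phi\cdot s(G_k)$ defines a neighbourhood $h\colon(X',s')\to(X,s)$ of degree $\ell^{2g}$.
By the Hurwitz formula, the genus of $X'$ is
\[
 1+\ell^{2g}(g-1)\equiv1\pmod\ell.
\]
Changing the base point or conjugating $s$ gives an isomorphic neighbourhood.
For $k_1/k$ finite, $\Phi\cdot s(G_k)$ meets $\pi_1(X\otimes_kk_1)$ in $\Phi\cdot s(G_{k_1})$, so this neighbourhood commutes with base extension.
\end{sect}

\subsection*{The lift and its naturality.}

\begin{sect}\label{para: morphisms}
A {\bf morphism of pairs} $u\colon(\fX_1/\fo_1,s_1)\to(\fX/\fo,s)$ consists of an embedding $k\hookrightarrow k_1$ making $k_1/k$ finite and unramified, and a morphism $\fX_1\to\fX$ over it.
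We require that it identifies the generic fibre $X_1$ with $X\otimes_kk_1$, and the conjugacy class of $s_1$ with that of $s|_{G_{k_1}}$.
The embedding may be any isomorphism of $p$-adic fields.
\end{sect}

We can now write down the class of Thm.~\ref{main}.

\begin{thm}\label{thm: lift}
Let $h\colon(X',s')\to(X,s)$ be as in \ref{para: cover}.
Let $\fM'$ and $\fM$ be the minimal models of $X'$ and $X$, and let $b\colon\fX\to\fM$ be the canonical morphism.
Then
\[
 \cl_s^{\fX}:=b^*h_\sharp\,\rho_{\fM'}(\cl_{s'})\ \in\ \hPic(\fX)\subset{\rm H}^2(\fX,\ZZ_\ell(1))
\]
restricts to $\cl_s$ and depends only on $\fX/\fo$ and the conjugacy class of $s$.
Every morphism of pairs satisfies $u^*\cl_s^{\fX}=\cl_{s_1}^{\fX_1}$.
If $k_1=k$, then also $u_*\cl_{s_1}^{\fX_1}=\cl_s^{\fX}$.
\end{thm}

\begin{proof}
The class $\cl_{s'}$ has degree one and lies in $\hPic(X')$ by Lem.~\ref{lem: algebraic}.
The genus of $X'$ is prime to $\ell$, so Lem.~\ref{lem: rounding} defines $\rho_{\fM'}(\cl_{s'})$.
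By \ref{para: minimal} and \ref{para: cl}, the restriction of $\cl_s^{\fX}$ to $X$ is $h_*\cl_{s'}=\cl_s$.

Let $u$ be a morphism of pairs.
Form $h_1\colon(X_1',s_1')\to(X_1,s_1)$, $\fM_1'$, $\fM_1$ and $b_1$ from $(\fX_1/\fo_1,s_1)$, using any base point and any conjugate of $s_1$.
By \ref{para: cover}, the identification $X_1\cong X\otimes_kk_1$ lifts to an isomorphism $X_1'\cong X'\otimes_kk_1$ which respects the conjugacy classes of the sections.
By \ref{para: minimal}, these extend to $\fM_1\cong\fM\otimes_{\fo}\fo_1$ and $\fM_1'\cong\fM'\otimes_{\fo}\fo_1$.
Let $v\colon\fM_1\to\fM$ and $v'\colon\fM_1'\to\fM'$ be the projections.
Using \ref{para: cl} and Lem.~\ref{lem: base change} for the first equality and \ref{para: minimal} for the second, we get
\[
 h_{1,\sharp}\,\rho_{\fM_1'}(\cl_{s_1'})=h_{1,\sharp}\,v'^*\rho_{\fM'}(\cl_{s'})=v^*h_\sharp\,\rho_{\fM'}(\cl_{s'}).
\]
The morphisms $v\circ b_1$ and $b\circ u$ agree on the generic fibre, so they are equal.
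Applying $b_1^*$ therefore gives $\cl_{s_1}^{\fX_1}=u^*\cl_s^{\fX}$.
The case $u={\rm id}$ shows that the base point and the representative of $s$ play no role.
If $k_1=k$, then $u$ is proper and birational, so $u_*u^*$ is the identity and the last claim follows.
\end{proof}

This completes the proof of Thm.~\ref{main}.
The remaining remarks concern the scope of the statement and are not used above.
In them, note that every lift of $\cl_s$ lies in $\hPic(\fX)$, because ${\rm Br}(\fX)\to{\rm Br}(X)$ is injective.

\begin{rem}\label{rem: pullback}
Neither restriction in \ref{para: morphisms} can be dropped, for any system of lifts.
First, comparing degrees shows that $u^*\cl_s=\cl_{s_1}$ forces $X_1\to X\otimes_kk_1$ to be an isomorphism.

Second, ramified extensions cannot be allowed.
Let $p\geq5$ and let $\pi$ be a uniformizer.
The elliptic curve $y^2=x^3+\pi$ has a regular Weierstrass model $\mathfrak{W}$.
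Over $k_1=k(\varpi)$ with $\varpi^6=\pi$, it has a smooth model $\mathfrak{E}$ with coordinates $x/\varpi^2$ and $y/\varpi^3$.
Both special fibres are integral.
So on either model, the zero section is the only lift of the class of the origin, by \eqref{eq: pic}.
On a model over $\fo_1$ mapping to both, let $C$ be the strict transform of the special fibre of $\mathfrak{E}$.
The lift pulled back from $\mathfrak{E}$ has degree $1$ on $C$.
The lift pulled back from $\mathfrak{W}$ has degree $0$ on $C$, since $C$ maps to the cusp.
\end{rem}

\begin{rem}\label{rem: pushforward}
We do not assert compatibility with push-forward along morphisms of higher degree.
No construction which sees only the geometrically pro-$\ell$ quotient of $s$, such as that of \cite{Sch16}, can have this property.

Indeed, suppose that lifts $c(\fX,s)$ are compatible with push-forward along all dominant $\fo$-morphisms.
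Let $x\in X(k)$, and let $C$ be a component disjoint from the closure of $x$.
Cover $\fX$ by finitely many open sets, each containing this closure, on which $C$ has an equation $f_j$ with $f_j(x)=1$.
Adjoin to $k(X)$ an $\ell^n$-th root of each $f_j$ inside the completion at $x$.
This gives a curve over $X$ with a rational point above $x$.
On any of its models over $\fX$, the pullback of $C$ is divisible by $\ell^n$.
As $n$ is arbitrary, the projection formula gives $c(\fX,s_x)\cdot C=0$.
So $c(\fX,s_x)$ detects the component to which $x$ reduces.
But two distinct points with the same reduction on a smooth model have the same geometrically pro-$\ell$ section, and they reduce to different components after suitable blow-ups.
\end{rem}

\begin{rem}\label{rem: points}
The class $\cl_{s_x}^{\fX}$ need not be that of the closure of $x$, since closures are not compatible with pullback along the blow-up of the reduction of $x$.
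If this normalization is preferred, take the closure of $x$ whenever $s=s_x$, and take $\cl_s^{\fX}$ for all other sections.
The point $x$ is unique, because $\Pic^0(X)$ is profinite and so the cycle classes for all primes determine the divisor class of $x$.
These lifts are again canonical.
They are compatible with isomorphisms and with push-forward between models of $X$.
\end{rem}

\begin{rem}\label{rem: comparison}
The class in \cite[Def.~3.9 and Cor.~4.7]{Sch16} is built from the section induced by $s$ on the special fibre alone.
In general, this datum does not determine $\cl_s$.
Take $p$ odd, $\ell=2$ and the elliptic curve $E\colon y^2=x^3+\pi x$.
Its minimal model has Kodaira type III, so the special fibre is geometrically simply connected and carries only one section.
For $P=(0,0)$, the class $[P]-[O]$ has order two.
It remains non-zero in $\hPic(E)$, because $E(k)$ is the product of a finite group and a pro-$p$ group.
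Thus $\cl_{s_P}\neq\cl_{s_O}$, and the construction in \cite{Sch16} appears to need a correction for such models.
Thm.~\ref{thm: lift} covers them.
\end{rem}

\end{document}
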